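\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\def\mr{{\mathbb R}}
\def\mc{{\mathbb C}}
\def\mca{{\mathcal A}}
\def\mcb{{\mathcal B}}
\def\mci{{\mathcal I}}
\def\mck{{\mathcal K}}
\def\mcr{{\mathcal R}}
\def\mcs{{\mathcal S}}
\def\mcu{{\mathcal U}}
\def\p{\partial}
\def\eps{\varepsilon}
\def\La{\Lambda}
\def\ha{\frac12}
\def\intx{\mathring{X}}
\def\jn{\langle\nu\rangle}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\def\WF{\operatorname{WF}}
\def\Op{\operatorname{Op}}
\def\dvol{\operatorname{dvol}}

\begin{document}
\title[Singularities of the Scattering Operator on AHM]{The Singularities of the Scattering Operator on Asymptotically Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

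\begin{abstract}
We determine the singularities of the Schwartz kernel of the scattering operator on an arbitrary asymptotically hyperbolic manifold. The kernel is the sum of a Lagrangian distribution, which quantizes the scattering relation, and a diffracted wave, which is conormal to the diagonal of the boundary at all times. The scattering operator is a Fourier integral operator associated with the scattering relation if and only if the metric is even. Trapped geodesics are allowed.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to find all the singularities of the scattering operator on an asymptotically hyperbolic manifold (AHM). S\'a Barreto and Wang \cite{SaWa} showed that its kernel becomes a Lagrangian distribution after a blow-up of the diagonal of the boundary and a singular change of the time variable. This leaves open what happens on the diagonal at finite times, and therefore whether the operator itself is a Fourier integral operator (FIO). We prove three results. First we show that on every AHM the kernel is the sum of a Lagrangian distribution associated with the scattering relation and a smooth family of pseudodifferential kernels, see Theorem \ref{main}. We then compute the second term and the wave front set of the kernel. It turns out that the scattering operator is an FIO associated with the scattering relation exactly when the metric is even, see Theorem \ref{even}. Our third result, Theorem \ref{front}, makes the decomposition uniform as time tends to $-\infty$, which is the regime described by the blow-up in \cite{SaWa}.

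The resolvent on AHM was continued meromorphically by Mazzeo and Melrose \cite{MM}. Joshi and S\'a Barreto \cite{JS} and Graham and Zworski \cite{GZ} proved that the scattering matrix at a fixed energy is a pseudodifferential operator. Guillarmou \cite{Gu} discovered that the resolvent has a finitely meromorphic continuation to the whole plane only for even metrics, and Vasy \cite{Va} treated such metrics by extending the operator across the boundary. High energy parametrices on non-trapping AHM are constructed in \cite{CH,MSV,SaWa0,Wa}. On the time dependent side, S\'a Barreto \cite{SB} defined the radiation fields and the scattering operator, following Friedlander \cite{Fr}, and S\'a Barreto and Wunsch \cite{SW} showed that the radiation fields are FIOs. Results in the same spirit hold for compactly supported perturbations of Euclidean space \cite{Gui} and for the time dependent Schr\"odinger equation \cite{HJ}.

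Let $X$ be a compact $C^\infty$ manifold with boundary, of dimension $n+1\geq2$, and let $\intx$ be its interior. We say that $(\intx,g)$ is an AHM if there is a boundary defining function $x$ and a collar $[0,x_0]\times\p X$ on which
\begin{equation}\label{prod}
g=\frac{dx^2+h(x)}{x^2},\qquad h(x)\sim\sum_{j\geq0}x^jh_j,
\end{equation}
where $h(x)$ is a $C^\infty$ family of metrics on $\p X$. We fix such an $x$. Norms and traces of tensors on $\p X$ are taken with respect to $h_0$, which is also used to raise indices. The metric is \emph{even} if $h_j=0$ for all odd $j$.

Let $s_\pm=t\pm\log x$, and let $u$ be a finite energy solution of $(\p_t^2+\Delta_g-\frac{n^2}4)u=0$ orthogonal to the eigenfunctions of $\Delta_g$. Its radiation fields $\mcr_\pm u$ are the limits of $x^{-n/2}\p_tu$ as $x\to0$ with $(s_\pm,y)$ fixed. By \cite{SB}, the scattering operator $\mcs=\mcr_+\mcr_-^{-1}$ is unitary on $L^2(\mr\times\p X,ds\dvol_{h_0})$ and commutes with translations in $s$. So its Schwartz kernel has the form
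\[
K_\mcs(s,y,s',y')=\mck(s-s',y,y').
\]

Each covector $(s',\sigma,y',\eta')\in T^*(\mr\times\p X)$ with $\sigma\neq0$ is the limit as $t\to-\infty$, in the coordinates $(x,s_-,y)$, of exactly one null bicharacteristic. Let $\mcu$ be the set of those covectors for which the underlying geodesic returns to $\p X$. The bicharacteristic then has a limit as $t\to+\infty$ in the coordinates $(x,s_+,y)$, and we obtain a canonical transformation
\[
\kappa:\mcu\ni(s',\sigma,y',\eta')\longmapsto(s'+\tau,\sigma,y,\eta),
\]
see Section \ref{lag}. Here $\tau$ is the sojourn time of the geodesic. The \emph{scattering relation} is
\[
\La=\{(\tau,\sigma,y,\eta,y',-\eta'):\ \kappa(0,\sigma,y',\eta')=(\tau,\sigma,y,\eta)\}\subset T^*(\mr\times\p X\times\p X).
\]

Theorem 1.2 of \cite{SaWa} states that on a non-trapping AHM the lift of $\mck$ to the blow-up of $\{y=y'\}$ is Lagrangian as a function of $s-2\log\rho$, where $\rho$ defines the front face. The points $(s,y,y)$ with $s\in\mr$ lie at $s-2\log\rho=+\infty$ and are not covered. We quote the arXiv version. The abstract of the journal version omits the non-trapping hypothesis, and we claim no priority for removing it off the diagonal. Our first result holds everywhere.

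\begin{theorem}\label{main}
Let $(\intx,g)$ be an AHM. Then $\La$ is a closed conic Lagrangian submanifold of $T^*(\mr\times\p X\times\p X)\setminus0$, and
\begin{equation}\label{decomp}
\mck=\mck_G+\mck_D,\qquad \mck_G\in I^{\frac14}(\mr\times\p X\times\p X,\La),\qquad \mck_D\in C^\infty(\mr_s;\Psi^{-2}(\p X)).
\end{equation}
The operator with kernel $\mck_G(s-s',y,y')$ is an FIO of order zero associated with the graph of $\kappa$, and its principal symbol has modulus one.
\end{theorem}

We call $\mck_D$ the diffracted wave. To describe it, let
\[
c_k=\frac{2^{2k-1}\,\Gamma(k/2)^2}{k\,\Gamma(-k/2)^2}>0,\qquad k\text{ odd}.
\]

\begin{theorem}\label{even}
Let $(\intx,g)$ be an AHM, and let $\Sigma\subset\p X$ be the closure of the set where $h_j\neq0$ for some odd $j$. Then
\begin{equation}\label{wf}
\WF(\mck)=\La\cup\{(s,0,y,\eta,y,-\eta):\ s\in\mr,\ y\in\Sigma,\ \eta\neq0\}.
\end{equation}
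In particular, $\mcs$ is an FIO associated with the graph of $\kappa$ if and only if $g$ is even.

Let $m$ be odd, and suppose that $h_j=0$ on an open set $O\subset\p X$ for all odd $j<m$. Then, over $O$, the operator $\mck_D(s)$ has order $-2m$ and principal symbol
\begin{equation}\label{sym1}
\tfrac14\,m(m-n)\,c_m\,(\tr h_m)\,e^{-ms/2}\,|\eta|^{-2m}.
\end{equation}
If this vanishes identically on $O$, then $\mck_D(s)$ has order $-2m-2$ and principal symbol
\begin{equation}\label{sym2}
-c_{m+2}\,h_m(\eta,\eta)\,e^{-(m+2)s/2}\,|\eta|^{-2m-4}.
\end{equation}
\end{theorem}

For instance, the symbol of order $-2$ is $\frac{1-n}8(\tr h_1)e^{-s/2}|\eta|^{-2}$. If $g$ is Einstein and $n\geq3$ is odd, the first odd coefficient is $h_n$, and $g$ is even when $h_n=0$, see \cite{FG}. So in this case $\mcs$ is an FIO associated with $\kappa$ if and only if $h_n=0$, and \eqref{sym2} displays $h_n$.

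The following picture explains the name, although the proofs do not use it. With $U=e^{s_+}$ and $V=e^{-s_-}$ one has $x^2(g-dt^2)=dU\,dV+h(\sqrt{UV})$. Past and future null infinity meet at $U=V=0$. The Lorentzian metric is smooth there if $g$ is even. Otherwise this corner is singular and diffracts waves, much as a cone point does \cite{MW}.

Let $\phi_j$ be real orthonormal eigenfunctions spanning the point spectrum of $\Delta_g$, with eigenvalues $\frac{n^2}4-\mu_j^2$, $\mu_j>0$, and let $\phi_j^0=x^{-n/2-\mu_j}\phi_j|_{\p X}$. The causal kernel
\begin{equation}\label{causal}
\mck^c=\mck+\sum_je^{\mu_js}\phi_j^0(y)\phi_j^0(y')
\end{equation}
differs from $\mck$ by a smooth function.

\begin{theorem}\label{front}
Let $(\intx,g)$ be an AHM. There is $r_0>0$ such that $\mck^c$ vanishes where $e^{s/2}<r_0$ and $d_{h_0}(y,y')>2e^{s/2}$. Moreover, for $0<r<r_0$ and $Z\in T_{y'}\p X$ with $|Z|<3$,
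\[
r^n\mck^c(2\log r,\exp_{y'}(rZ),y')=\int_\mr e^{i\sigma\tau(r,y',Z)}b_G(r,y',Z,\sigma)\,d\sigma+\int_{\mr^n}e^{iZ\cdot\zeta}b_D(r,y',Z,\zeta)\,d\zeta.
\]
Here $\tau$, $b_G\in S^{n/2}$ and $b_D\in S^{-2}$ are smooth up to $r=0$, $b_G$ is supported in $\ha\leq|Z|\leq2$, and $\tau(0,y',Z)=2\log|Z|$.
\end{theorem}

Since $s-2\log d_{h_0}(y,y')=-2\log|Z|$, the part of the front face studied in \cite{SaWa} corresponds to $Z\neq0$.

The difficulty in the proofs lies at $\sigma=0$. The Hamilton field is not transversal to null infinity there, and neither the fixed energy nor the high energy theory covers the range $1\ll|\sigma|\ll|\eta|$. We prove two estimates in the cone $|\sigma|\leq c|\eta|$. The first, in Section \ref{lag}, gains any power of $\sigma$ and loses a fixed power of $\eta$. The second, based on Section \ref{symb}, gains any power of $\eta$ and loses a power of $\sigma$. Their geometric mean gives \eqref{decomp}. The diffracted wave is the sum of the residues of the symbol of the scattering matrix at the negative half-integers. These are the points where Guillarmou \cite{Gu} found essential singularities of the resolvent, and the link between these poles and the odd part of $h$ is due to him.

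\section{The scattering operator and the resolvent}\label{res}

We extend $x$ to $X$ so that $x>x_0$ outside the collar, and we fix a cutoff $\chi_0(x)$ supported in the collar and equal to one near $x=0$. Let $\theta=x\p_x$ and $\ell=\frac14\log(\det h(x)/\det h_0)$. Choose a smooth $\varrho>0$ on $\intx$ equal to $x^{n/2}e^{-\ell}$ in the collar, and set
\[
H=\varrho^{-1}(\Delta_g-\tfrac{n^2}4)\varrho,\qquad \square=\p_t^2+H.
\]
We use the measure $\varrho^2\dvol_g$, which equals $x^{-1}dx\dvol_{h_0}$ in the collar. There
\begin{equation}\label{H}
H=-\theta^2+x^2e^{\ell}\Delta_{h(x)}e^{-\ell}+V,\qquad V=\theta^2\ell-n\,\theta\ell+(\theta\ell)^2=O(x).
\end{equation}
From now on $\phi_j$ stands for $\varrho^{-1}\phi_j$.

We recall the following facts from \cite{MM,JS,GZ}. The operator $H$ is self-adjoint. Its domain is the space $H_0^2$ of functions that remain in $L^2$ under at most two vector fields vanishing at $\p X$. Its spectrum consists of $[0,\infty)$ and the finitely many eigenvalues $-\mu_j^2$, and $\phi_j\in x^{\mu_j}C^\infty(X)$. Let $0\leq\re\nu<\ha$, $\nu\neq0,\mu_j$. For $f\in C^\infty(\p X)$ there is a unique solution of
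\[
(H+\nu^2)w=0,\qquad w=x^{-\nu}F+x^\nu G,\qquad F,G\in C^\infty(X),\quad F|_{\p X}=f.
\]
The scattering matrix is $S(\nu)f=G|_{\p X}$. It has a symmetric kernel and is meromorphic in $|\re\nu|<\ha$. It is unitary, hence regular, on $\re\nu=0$.

The wave $e^{\nu t}w$ has incoming and outgoing profiles $e^{\nu s_-}f$ and $e^{\nu s_+}S(\nu)f$. Accordingly, by \cite{SB}, $\mcs$ is the Fourier multiplier $S(i\sigma)$ in the variable $s$. In particular
\begin{equation}\label{symm}
\mck(s,y,y')=\mck(s,y',y).
\end{equation}

Fix finitely many vector fields that span those tangent to $\p X$, and let $\|e\|_k$ be the largest of the numbers $\sup|x^{-1/2}Z_1\cdots Z_je|$, $j\leq k$, with the $Z_i$ in this set. Let $\mca\subset L^2$ be the space where all these norms are finite. We write $R(\nu)=(H+\nu^2)^{-1}$, and fix $\gamma\in(0,\ha)$ different from all $\mu_j$. The next lemma is a version, with control in $\nu$, of the tangential regularity in \cite{Ma}.

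\begin{lemma}\label{reg}
Let $0<\re\nu\leq\gamma$, and suppose that $\delta=\min_j\{\re\nu,|\nu-\mu_j|\}>0$. If $e\in\mca$, then $R(\nu)e=\chi_0x^\nu B(\nu)e+v$ with $B(\nu)e\in C^\infty(\p X)$ and $v\in\mca$. For every $k$ there are $C,N$ such that
\begin{equation}\label{Bnu}
\|B(\nu)e\|_{C^k}+\|v\|_k\leq C\jn^N\delta^{-N}\|e\|_N.
\end{equation}
If $f_\pm\in C^\infty(\p X)$ and $w-\chi_0(x^{-\nu}f_-+x^\nu f_+)\in\mca$, then $(H+\nu^2)w\in\mca$ and
\begin{equation}\label{stat}
f_+-S(\nu)f_-=B(\nu)(H+\nu^2)w.
\end{equation}
\end{lemma}

\begin{proof}
The distance from $-\nu^2$ to the spectrum is at least $\delta^2$. So $u=R(\nu)e$ satisfies $\|u\|_{H_0^2}\leq C\jn^2\delta^{-2}\|e\|_{L^2}$. If $Z$ is tangent to $\p X$, then $[H,Z]$ is of second order in the vector fields vanishing at $\p X$, and so it maps $H_0^2$ to $L^2$. Taking difference quotients along the flow of $Z$, we find that $Zu=R(\nu)(Ze+[H,Z]u)\in H_0^2$. By iteration and the Sobolev inequality in $(\log x,y)$, every $Z_1\cdots Z_ju$ is bounded by a quantity like the right side of \eqref{Bnu}. By \eqref{H}, the norms in $\mca$ of $e'=(\nu^2-\theta^2)(\chi_0u)$ obey bounds of the same kind. Since $\chi_0u\in L^2$,
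\[
\chi_0u=\frac{x^\nu}{2\nu}\int_0^\infty x'^{-\nu}e'\,\frac{dx'}{x'}+\frac1{2\nu}\int_0^x\Big(\big(\tfrac{x'}x\big)^\nu-\big(\tfrac x{x'}\big)^\nu\Big)e'\,\frac{dx'}{x'}.
\]
As $\re\nu\leq\gamma<\ha$, this proves \eqref{Bnu}. Finally, let $w_0$ be the exact solution with datum $f_-$. Then $w-w_0\in L^2$, so $w-w_0=R(\nu)(H+\nu^2)w$. Comparing the coefficients of $x^\nu$ gives \eqref{stat}.
\end{proof}

We denote the Laplace transform in $s$ or $t$ by $\widehat f(\nu)=\int e^{-\nu s}f\,ds$. Taking $w=\chi_0x^{-\nu}f$ in \eqref{stat} shows that $S(\nu)f$ is polynomially bounded in each $C^k$ on the line $\re\nu=\gamma$. We may therefore define, for $f\in C_0^\infty(\mr\times\p X)$,
\begin{equation}\label{Sg}
\mcs_\gamma f(s)=\frac1{2\pi i}\int_{\re\nu=\gamma}e^{\nu s}S(\nu)\widehat f(\nu)\,d\nu.
\end{equation}

\begin{lemma}\label{shift}
If $\gamma<\mu_j$ for all $j$, then $\mcs_\gamma=\mcs$.
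\end{lemma}

\begin{proof}
For smooth $f_1,f_2$, the function $\Phi(\nu)=\langle S(\nu)f_1,f_2\rangle$ is holomorphic near the strip $0\leq\re\nu\leq\gamma$. It is bounded on the imaginary axis, and it is $O(\jn^N(\re\nu)^{-N})$ in the strip. Apply the maximum principle to $((\nu-i\sigma)^2+1)^N\Phi(\nu)$ on the part of the strip where $|\im\nu-\sigma|\leq1$. The first factor cancels $(\re\nu)^{-N}$ on the horizontal sides, so $\Phi=O(\langle\sigma\rangle^N)$ on $\im\nu=\sigma$. Hence the contour in \eqref{Sg} can be moved to the imaginary axis.
\end{proof}

In Sections \ref{lag} to \ref{proofs} we take $\gamma$ this small. Those sections use only \eqref{Sg} and the symmetry of $S(\nu)$, so they apply to every $\mcs_\gamma$.

Let $M$ be the manifold with boundary obtained from $\mr\times\intx$ by attaching the hypersurfaces $\mci^\pm=\{x=0\}$ of the charts $(x,s_\pm,y)$. In these charts
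\begin{equation}\label{P}
P=x^{-1}\square=-\p_x(x\p_x\pm2\p_s)+xe^\ell\Delta_{h(x)}e^{-\ell}+x^{-1}V,
\end{equation}
so $P$ has smooth coefficients on $M$. We write $w_\pm=w|_{\mci^\pm}$. For $e\in xC_0^\infty(M)$ we have $\|\p_t^je(t)\|_k=O(e^{-|t|/2})$, and we define
\[
[e]_k=\sum_{j\leq k}\int e^{-\gamma t}\|\p_t^je(t)\|_k\,dt,\qquad
\mcb e(s)=\frac1{2\pi i}\int_{\re\nu=\gamma}e^{\nu s}B(\nu)\widehat e(\nu)\,d\nu.
\]

\begin{prop}\label{duh}
For every $k$ there are $C,N$ such that
\begin{equation}\label{Best}
\|e^{-\gamma s}\mcb e\|_{C^k(\mr\times\p X)}\leq C[e]_N.
\end{equation}
If $w\in C_0^\infty(M)$, then
\begin{equation}\label{ident}
w_+-\mcs_\gamma w_-=\mcb\,\square w.
\end{equation}
If $e\in C_0^\infty(\mr\times\intx)$ and $E_+e$ is the forward solution of $\square u=e$, then
\begin{equation}\label{forw}
\lim_{x\to0}(E_+e)(s-\log x,x,y)=\mcb e(s,y)+\sum_{\mu_j>\gamma}\frac{e^{\mu_js}}{2\mu_j}\,\phi_j^0(y)\iint e^{-\mu_jt}\phi_j\,e.
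\end{equation}
\end{prop}

\begin{proof}
On $\re\nu=\gamma$ we have $\|\widehat e(\nu)\|_k\leq C\jn^{-k}[e]_k$, so \eqref{Best} follows from \eqref{Bnu}. Next, $\widehat w-\chi_0(x^{-\nu}\widehat w_-+x^\nu\widehat w_+)\in\mca$, so \eqref{ident} follows from \eqref{stat}. Finally, $E_+e$ is the inverse Laplace transform of $R(\nu)\widehat e(\nu)$ along a line to the right of all $\mu_j$. We move that line to $\re\nu=\gamma$, collect the residues, and apply Lemma \ref{reg}.
\end{proof}

\section{The underlying Lagrangian submanifold}\label{lag}

By \eqref{P}, the principal symbol of $P$ near $\mci^\pm$ is
\[
p=x\xi^2\pm2\xi\sigma+x|\eta|^2_{h(x)}.
\]
Over a covector $(s,\sigma,y,\eta)\in T^*\mci^\pm$ with $\sigma\neq0$ there is exactly one zero of $p$, namely $\xi=0$. At that point $H_px=\pm2\sigma\neq0$. Thus each such covector lies on one bicharacteristic, which is transversal to $\mci^\pm$, and $\sigma$ is constant along it. It follows that $\mcu$ is open and that $\kappa$, being a Poincar\'e map, is a homogeneous canonical transformation. It commutes with translations in $s$. So $\La$ is an embedded conic Lagrangian submanifold.

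We recall the behavior of geodesics near $\p X$, see also \cite{GGSU}. In the collar, $v=d\log x/dt$ satisfies
\[
1-v^2=x^2|\eta|_{h(x)}^2/\sigma^2,\qquad \dot v=-(1+O(x))(1-v^2),\qquad \tfrac d{dt}|\eta|^2_{h(x)}=O(|\dot x|)\,|\eta|^2_{h(x)}.
\]
We take $x_0$ small. If $v\leq0$ at some point of the collar, then $x$ tends to zero exponentially, $\eta$ stays bounded and $1+v=O(x^2)$. So the bicharacteristic reaches $\mci^+$. Consequently a bicharacteristic issuing from a covector with $\sigma\neq0$ that is not in $\mcu$ stays in $\{x>x_0\}$ for all large $t$. Note also that, along future directed causal curves,
\begin{equation}\label{late}
\text{a curve through a point of $\{t\geq T,\ x\geq x_0\}$ can only reach $\mci^+$ in $\{s_+\geq T+\log x_0\}$.}
\end{equation}

\begin{prop}\label{geom}
Microlocally in $\{\sigma\neq0\}$, $\mck$ belongs to $I^{\frac14}(\mr\times\p X\times\p X,\La)$ and is smooth off $\La$. The corresponding principal symbol of $\mcs$ has modulus one.
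\end{prop}

\begin{proof}
Let $Q\in\Psi^0(\mr\times\p X)$ have compactly supported kernel, with $\WF'(Q)\subset\mcu$. Extend $P$ smoothly across $\mci^\pm$. The bicharacteristics issuing from a neighborhood of $\WF'(Q)$ define a canonical relation from $T^*\mci^-$ to the cotangent bundle of the extension. It is embedded, since $t$ is strictly monotone along bicharacteristics.

We use the usual construction for the Cauchy problem, see \cite[Section 5.1]{Du} and \cite[Theorem 25.2.4]{Ho}. For an FIO $W$ associated with this relation, the principal symbol of $PW$ is obtained from that of $W$ by a first order transport operator along $H_p$. Restriction to $\mci^\pm$ is an FIO of order $\frac14$, and it composes transversally with $W$ because $H_px\neq0$. Solving the successive transport equations from $\mci^-$ and summing asymptotically, we obtain $W$ of order $-\frac14$, with compactly supported kernel, such that
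\begin{equation}\label{W}
(Wf)_-=Qf,\qquad PW\text{ has a $C^\infty$ kernel on }M\times\mci^-,\qquad (Wf)_+=Ff.
\end{equation}
Here $F$ is an FIO of order zero associated with the graph of $\kappa$. By \eqref{ident} and \eqref{Best}, $F-\mcs Q=\mcb\,xPW$ has a smooth kernel.

For $w\in C_0^\infty(M)$, integration by parts gives
\[
\|\p_sw_+\|_{L^2}^2-\|\p_sw_-\|_{L^2}^2=\re\iint\square w\;\overline{\p_tw}.
\]
Take $w=Wf$, with $f$ a rapidly oscillating test function. The right side is rapidly decreasing in the frequency, so $F^*D_s^2F$ and $Q^*D_s^2Q$ have the same principal symbol. Since $\kappa$ preserves $\sigma$, the principal symbols of $F$ and $Q$ have the same modulus, relative to the symplectic half-density.

Now let $\alpha\notin\mcu$ be a covector with $\sigma\neq0$, and let $T$ be large. If $\WF'(Q)$ is a small conic neighborhood of $\alpha$, the bicharacteristics issuing from it lie in $\{x>x_0\}$ for $T-1\leq t\leq T+2$. We construct $W$ up to time $T+2$, with support close to these curves. Let $\chi(t)$ equal one for $t\leq T$ and zero for $t\geq T+1$. Then \eqref{ident}, applied to $w=\chi Wf$, gives
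\[
\mcs Qf=-\mcb\,\chi xPWf-\mcb e,\qquad e=[\square,\chi]Wf.
\]
The first term has a smooth kernel. The function $e$ is supported in $\{T\leq t\leq T+1,\ x\geq x_0\}$. By \eqref{late} and finite speed of propagation, the left side of \eqref{forw} vanishes for $s<T+\log x_0$. So in that region $f\mapsto\mcb e$ is a finite rank operator. Its kernel is smooth, because $W^t$ preserves smoothness. As $T$ is arbitrary, no point of $\WF'(\mcs)$ has $\alpha$ as its incoming covector.

Choosing $Q$ microlocally equal to the identity near a given covector, we have described $K_\mcs$ in $\{\sigma\neq0\}$. Restriction to $s'=0$ gives the statement for $\mck$, and raises the order by $\frac14$.
\end{proof}

Next we consider the short geodesics, for which $|\sigma|\ll|\eta'|$. A rescaling like the one below is used for the geodesic flow in \cite{GGSU}. In a coordinate patch $O\subset\p X$, set
\begin{equation}\label{scale}
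x=\eps\tilde x,\qquad y=y_0+\eps\tilde y,\qquad t=\tilde t+\log\eps,\qquad\text{so that}\quad s_-=\tilde s_-,\quad s_+=\tilde s_++2\log\eps.
\end{equation}
The coefficients of $\tilde P=\tilde x^{-1}\square$ are smooth in $(\eps,y_0)$ up to $\eps=0$. At $\eps=0$ this is the operator of the hyperbolic half-space with boundary metric $h_0(y_0)$, where every geodesic with $\tilde\eta\neq0$ is a semicircle.

Consider the bicharacteristics that start in a fixed compact subset of $\mci^-$ with $\ha\leq|\tilde\eta|/|\sigma|\leq2$. By transversality there is $\eps_0>0$ such that for $0\leq\eps\leq\eps_0$ they reach $\mci^+$ within a fixed compact set of the rescaled variables. Taking $\eps=|\sigma|/|\eta'|$, we obtain
\begin{equation}\label{short}
\tau=2\log(|\sigma|/|\eta'|)+O(1)\qquad\text{if }0<|\sigma|\leq\eps_0|\eta'|.
\end{equation}

\begin{lemma}\label{closed}
$\La$ is closed in $T^*(\mr\times\p X\times\p X)\setminus0$.
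\end{lemma}

\begin{proof}
Let a sequence in $\La$ converge to a nonzero covector. If $\sigma=0$ in the limit, then $\eta\neq0$ or $\eta'\neq0$. By \eqref{short} and time reversal, $\tau\to-\infty$, which is impossible. If $\sigma\neq0$ and the limiting incoming covector is not in $\mcu$, then $\tau\to+\infty$ by \eqref{late}. So that covector is in $\mcu$, and the limit is in $\La$.
\end{proof}

Fix $\psi\in C_0^\infty(\mr)$ and $\chi\in C_0^\infty(O)$, and define the function on $\p X$
\begin{equation}\label{Theta}
\Theta(\sigma,\eta)=(\mcs f)(0,\cdot),\qquad f(s',y')=\psi(-s')e^{i\sigma s'}\chi(y')e^{iy'\cdot\eta}.
\end{equation}
Up to a smooth density factor in $y'$, this is the Fourier transform of $\psi(s)\mck(s,y,y')\chi(y')$ in $(s,y')$, evaluated at $(\sigma,-\eta)$. The following is the first of our two estimates.

\begin{prop}\label{first}
There are $c>0$ and $N_0$ such that for every $L$,
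\begin{equation}\label{est1}
\sup_{\p X}|\Theta(\sigma,\eta)|\leq C_L|\eta|^{N_0}|\sigma|^{-L},\qquad 1\leq|\sigma|\leq c|\eta|.
\end{equation}
\end{prop}

\begin{proof}
In this proof $|\eta|$ is the Euclidean norm. Let $\eps=|\sigma|/|\eta|$. Using a partition of unity at scale $\eps$ in $y'$, write $f$ as a sum of $O(\eps^{-n})$ functions $f_l$. In the variables \eqref{scale}, centered at a suitable $y_0=y_l$,
\[
f_l=b_l(\tilde s_-,\tilde y)\,e^{i(\sigma\tilde s_-+\eps\eta\cdot\tilde y)},\qquad|\eps\eta|=|\sigma|,
\]
where the $b_l$ lie in a bounded subset of $C_0^\infty$.

Fix $Q$ with compactly supported kernel and microsupport in $\ha\leq|\tilde\eta|/|\sigma|\leq2$, microlocally equal to the identity near $|\tilde\eta|=|\sigma|$ over the supports of the $b_l$. Then $(1-Q)f_l=O(|\sigma|^{-\infty})$ in $C_0^\infty$. Construct $W$ as in \eqref{W} for the operator $\tilde P$. The transport equations depend smoothly on $(\eps,y_0)$. So the kernels of $W$ have support in a fixed compact set, and those of $\tilde PW$ are bounded in $C^\infty$, uniformly for $0\leq\eps\leq\eps_0$. Let
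\[
w_l=Wf_l+\chi_0(\tilde x)\big((1-Q)f_l\big)(\tilde s_-,\tilde y).
\]
Then $(w_l)_-=f_l$, the function $(w_l)_+$ is supported in $\tilde s_+\leq C_0$, and $\tilde Pw_l=O(|\sigma|^{-\infty})$ in $C_0^\infty$. All of this is uniform in $\eps$ and $l$.

For small $\eps$ we can regard $w_l$ as an element of $C_0^\infty(M)$. Undoing \eqref{scale}, we get $[\square w_l]_N\leq C_{N,L}\,\eps^{-N-1}|\sigma|^{-L}$. If $c$ is small then $C_0+2\log\eps<0$, and so $(w_l)_+$ vanishes at $s_+=0$. By Proposition \ref{duh},
\[
|\mcs f_l(0,\cdot)|=|\mcb\,\square w_l(0,\cdot)|\leq C_L\,\eps^{-N-1}|\sigma|^{-L},
\]
with $N$ independent of $L$. We sum over $l$ and use $\eps^{-1}\leq|\eta|$.
\end{proof}

\section{The symbol of the scattering matrix}\label{symb}

At a fixed energy, the symbol expansion of $S(\nu)$ is known from \cite{JS,GZ}. We need it with polynomial bounds in $\nu$, and we need its poles in $\re\nu<0$.

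Write the Taylor series of \eqref{H} as $H\sim-\theta^2+\sum_{l\geq1}x^lH^{(l)}$, where the $H^{(l)}$ are differential operators on $\p X$ and $H^{(1)}$ has order zero. Suppose that $m$ is odd and that $h_j=0$ on a coordinate patch $O$ for all odd $j<m$. This always holds with $m=1$. By \eqref{H}, on $O$,
\begin{equation}\label{odd}
\begin{gathered}
H^{(l)}=0\text{ for odd }l<m,\qquad H^{(m)}=V_m:=\tfrac14m(m-n)\tr h_m,\\
H^{(m+2)}\text{ has second order symbol }-h_m(\eta,\eta).
\end{gathered}
\end{equation}

Give $x$ the degree $-1$ and $\eta$ the degree $1$. Then $e^{-iy\cdot\eta}He^{iy\cdot\eta}\sim\sum_{l\geq0}H_l$, with $H_l$ of degree $-l$. Here $H_0=-\theta^2+x^2|\eta|^2$. For $l\geq1$, $H_l$ is a sum of terms $x^l(x\eta)^\alpha A(y,D_y)$ with $|\alpha|\leq2$ and $A$ a differential operator. For $|\re\nu|<\ha$, $\nu\neq0$, we look for functions $p_j(x,y,\eta,\nu)$, rapidly decreasing as $x\to\infty$, such that
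\begin{equation}\label{transp}
(H_0+\nu^2)p_j=-\sum_{l=1}^jH_lp_{j-l},\qquad p_j=\delta_{j0}\,x^{-\nu}+a_j(y,\eta,\nu)\,x^\nu+O(x^{1/2}).
\end{equation}

\begin{prop}\label{poles}
The system \eqref{transp} has a unique solution, and $a_j$ is homogeneous of degree $2\nu-j$ in $\eta$. Moreover:
\begin{enumerate}
\item $a_j$ extends meromorphically to $\nu\in\mc$, with values in $C^\infty(O\times(\mr^n\setminus0))$. It is polynomially bounded in each region $\{|\re\nu|\leq\beta,\ |\im\nu|\geq2\}$.
\item In $\re\nu<\ha$, $a_j$ can only have poles at $\nu=-k/2$, with $k$ odd, $k\geq m$ and $j\geq m$. If $V_m=0$ on $O$, then $k\geq m+2$.
\item The residues $d_{j,k}=\operatorname{Res}_{\nu=-k/2}(e^{\nu s}a_j)$ satisfy
\begin{equation}\label{dm}
\begin{aligned}
d_{m,m}&=c_mV_m\,e^{-ms/2}|\eta|^{-2m},\\
d_{m,m+2}&=-c_{m+2}\Big(\frac{V_m}m+\frac{h_m(\eta,\eta)}{|\eta|^2}\Big)e^{-(m+2)s/2}|\eta|^{-2m-2}.
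\end{aligned}
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the strip $|\re\nu|<\ha$.} The decaying solutions of $(H_0+\nu^2)u=0$ are the multiples of the Bessel function $K_\nu(x|\eta|)$. This gives uniqueness, hence homogeneity, and
\[
p_0=\frac{2(|\eta|/2)^\nu}{\Gamma(\nu)}K_\nu(x|\eta|),\qquad a_0=2^{-2\nu}\frac{\Gamma(-\nu)}{\Gamma(\nu)}|\eta|^{2\nu}.
\]
Let $G_\nu$ be the operator with kernel $I_\nu(x_<|\eta|)K_\nu(x_>|\eta|)$ with respect to $dx'/x'$, where $x_<$ and $x_>$ are the smaller and the larger of $x,x'$. Let $e$ be $O(x^{1/2})$ at zero and rapidly decreasing at infinity. By the asymptotics of the Bessel functions, $u=G_\nu e$ is a rapidly decreasing solution of $(H_0+\nu^2)u=e$, and
\begin{equation}\label{coef}
u=\frac{x^\nu}{2\nu}\int_0^\infty p_0\,e\,\frac{dx}x+O(x^{1/2}).
\end{equation}
Each $H_l$ with $l\geq1$ contains a factor $x$, so we can solve \eqref{transp} inductively. Since $G_\nu$ and $p_0/\nu$ are holomorphic, so is $a_j$, including at $\nu=0$.

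\emph{Step 2: the strip $0<\re\nu\leq\beta$.} The formal series $\sum_qx^{q-\nu}T_q(\nu)$ is annihilated by $H+\nu^2$ if
\[
T_0=1,\qquad q(2\nu-q)T_q=-\sum_{l=1}^qH^{(l)}T_{q-l}.
\]
Each $T_q$ is a differential operator of order at most $q$. It is rational in $\nu$, with at most simple poles at the points $k/2$, $k\geq1$. A pole at $k/2$ can occur only if the right side with $q=k$ is nonzero. By \eqref{odd}, there is no such pole for odd $k<m$, nor for $k=m$ if $V_m=0$. If all $H^{(l)}$ with $l$ odd vanish, there is none for any odd $k$.

Let $T_{q,j}$ be the part of degree $q-j$ of the full symbol of $T_q$. Fix $q_0\geq2\beta$, and look for $p_j$ in the form
\[
p_j=\chi_0(x|\eta|)\sum_{q\leq q_0}x^{q-\nu}T_{q,j}+p_j^\flat.
\]
We are led to define
\begin{equation}\label{flat}
p_j^\flat=G_\nu\Big(r_j-\sum_{l=1}^jH_lp^\flat_{j-l}\Big),\qquad a_j=\lim_{x\to0}x^{-\nu}p_j^\flat.
\end{equation}
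Here $r_j$ is linear in the $T_{q,i}$, vanishes for large $x|\eta|$, and is $O(x^{\re\nu+1})$.

To estimate $G_\nu$ we use the classical formula
\[
I_\nu(z)K_\nu(z')=\ha\int_{\log(z'/z)}^\infty e^{-\nu t}J_0\big(\sqrt{2zz'\cosh t-z^2-z'^2}\,\big)\,dt,\qquad z\leq z',\ \re\nu>0.
\]
It is the Laplace transform of the forward fundamental solution of the Klein--Gordon equation in the coordinates $(z\sinh t,z\cosh t)$ of the Minkowski plane. As $|J_0|\leq1$, the kernel of $G_\nu$ is bounded by $(2\re\nu)^{-1}(x_</x_>)^{\re\nu}$.

Let $(y,\eta)$ range in a compact set. Say that $u$ has weight $b$ if, for all $i,k,\alpha$, there are $C,N$ with
\[
|\theta^i\p_{y,\eta}^\alpha u|\leq C\jn^N(\re\nu)^{-N}x^b\langle x\rangle^{-k}.
\]
We claim that if $e$ has weight $\re\nu+\ha$, then $u=G_\nu e$ has weight $\re\nu$. The kernel bound gives the estimate for $i=k=|\alpha|=0$, and shows that $u$ is bounded. Where $x|\eta|\geq C_k\jn$ we have $\re(x^2|\eta|^2+\nu^2)\geq k^2+1$, so $(-\theta^2+k^2+1)|u|\leq|e|$ in the sense of distributions. Comparison with a multiple of $x^{-k}$ gives the decay. The $\theta$ derivatives are estimated from the equation. The $(y,\eta)$ derivatives follow by induction from $\p u=G_\nu(\p e-x^2(\p|\eta|^2)u)$. This proves the claim.

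Hence, when $\nu$ stays a fixed distance away from the points $k/2$, every $p_j^\flat$ has weight $\re\nu$. So $a_j$ and its derivatives are $O(\jn^N(\re\nu)^{-N})$. By uniqueness, \eqref{flat} agrees with Step 1 when $\re\nu<\ha$. Since $G_\nu$ is holomorphic and \eqref{flat} is linear in the $r_i$, the poles of $a_j$ in $\re\nu>0$ are at most simple, and they are among those of the $T_q$.

\emph{Step 3: the left half-plane.} Let $b\#b'=\sum_\alpha\frac1{\alpha!}\p_\eta^\alpha b\,D_y^\alpha b'$ be the composition of formal symbols, and let $p=\sum p_j$, $a=\sum a_j$. The differential equations in \eqref{transp} say that $(H+\nu^2)\#p=0$. By associativity, $p(\nu)\#a(-\nu)$ solves them too. For $|\re\nu|<\ha$, $\nu\neq0$, it has the same coefficient of $x^{-\nu}$ as $p(-\nu)$, so the two are equal. The coefficients of $x^\nu$ then give $a(\nu)\#a(-\nu)=1$.

Set $b(\nu)=2^{2\nu}\Gamma(\nu)\Gamma(-\nu)^{-1}a(\nu)$. Then $b_0=|\eta|^{2\nu}$ and $b(\nu)\#b(-\nu)=1$. So $b_j(-\nu)$ is a finite sum of products of derivatives of $|\eta|^{-2\nu}$ and of the $b_i(\nu)$, $i\leq j$. This continues $a_j$ to $\re\nu<0$. By Stirling's formula the continuation is $O(\jn^N|\re\nu|^{-N})$ for $|\re\nu|\leq\beta$, $|\im\nu|\geq1$. Since $a_j$ is holomorphic across the imaginary axis, the maximum principle argument of Lemma \ref{shift} removes the factor $|\re\nu|^{-N}$. This proves (1).

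The zeros of $\Gamma(-\nu)^{-1}$ cancel the simple poles of $a_j$ at the positive integers. Therefore $a_j$ can have a pole at $-k/2$ only if $k$ is odd and some $T_q$ has a pole at $k/2$. This gives the restrictions on $k$ in (2).

Let $H^{ev}$ be the formal operator obtained by dropping the $H^{(l)}$ with $l$ odd. The argument above applies to it, and shows that its symbols $a_j^{ev}$ have no poles in $\re\nu<\ha$. By \eqref{odd},
\[
H_l=H_l^{ev}\quad(l<m),\qquad H_m=H_m^{ev}+x^m\big(V_m-x^2h_m(\eta,\eta)\big).
\]
Thus $a_j=a_j^{ev}$ for $j<m$, which completes the proof of (2).

\emph{Step 4: the residues.} By \eqref{coef}, for $0<\re\nu<\ha$,
\[
a_m-a_m^{ev}=-\frac1{2\nu}\int_0^\infty p_0^2\,x^m\big(V_m-x^2h_m(\eta,\eta)\big)\frac{dx}x.
\]
By \cite[6.576.4]{GR}, $\int_0^\infty z^{k-1}K_\nu(z)^2dz=2^{k-3}\Gamma(k)^{-1}\Gamma(\frac k2)^2\Gamma(\frac k2+\nu)\Gamma(\frac k2-\nu)$. Therefore
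\[
a_m-a_m^{ev}=-\frac{2^{m-2-2\nu}\,\Gamma(\frac m2)^2\,\Gamma(\frac m2+\nu)\Gamma(\frac m2-\nu)}{\nu\,\Gamma(\nu)^2\,\Gamma(m)}\,|\eta|^{2\nu-m}
\Big(V_m-\frac m{m+1}\Big(\frac{m^2}4-\nu^2\Big)\frac{h_m(\eta,\eta)}{|\eta|^2}\Big).
\]
The function $\Gamma(\frac m2+\nu)$ has residues $1$ and $-1$ at $\nu=-\frac m2$ and $\nu=-\frac m2-1$. This gives \eqref{dm}.
\end{proof}

For $\chi\in C_0^\infty(O)$, let $p_j^\chi$ and $a_j^\chi$ be the homogeneous terms of $p\#\chi$ and $a\#\chi$. They are supported in $y\in\operatorname{supp}\chi$.

\begin{lemma}\label{expan}
There is $N_0$ such that for every $J\geq1$ there are $C,N$ with
\[
\sup_{\p X}\Big|S(\nu)(\chi e^{iy\cdot\eta})-e^{iy\cdot\eta}\sum_{j<J}a_j^\chi\Big|\leq C\jn^N|\eta|^{N_0-J},\qquad\re\nu=\gamma,\ |\eta|\geq1.
\]
\end{lemma}

\begin{proof}
By Step 2 and homogeneity, $|\theta^i\p_y^\alpha p_j^\chi|\leq C\jn^N|\eta|^{-j}x^{-\gamma}\langle x\eta\rangle^{-k}$ for every $k$. Let $w=\chi_0(x)e^{iy\cdot\eta}\sum_{j<J}p_j^\chi$. By \eqref{transp} and Taylor's formula, $e^{-iy\cdot\eta}(H+\nu^2)w$ is a sum of terms
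\[
x^l(x\eta)^\alpha A(x,y,D_y)p_j^\chi,\qquad l\geq1,\quad l+j\geq J,
\]
with $A$ smooth in $x$, and of terms containing derivatives of $\chi_0$. The former are $O(\jn^Nx^{1-\gamma}|\eta|^{1-J})$ and the latter are $O(\jn^N|\eta|^{1-J})$ and supported away from $x=0$. The same holds for their derivatives in $\theta$ and $\p_y$. Each derivative of $e^{iy\cdot\eta}$ costs a factor $|\eta|$. So $\|(H+\nu^2)w\|_k\leq C\jn^N|\eta|^{k+1-J}$, and we apply \eqref{stat} and \eqref{Bnu}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{even}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a coordinate patch $O$ and $\chi\in C_0^\infty(O)$, and set
\[
d_{j,k}^\chi(s,y,\eta)=\operatorname{Res}_{\nu=-k/2}\big(e^{\nu s}a_j^\chi(y,\eta,\nu)\big),\qquad k\text{ odd}.
\]
This is $e^{-ks/2}$ times a polynomial in $s+2\log|\eta|$, with coefficients homogeneous of degree $-j-k$. By Proposition \ref{poles} with $m=1$, it vanishes for $j=0$, and $d_{1,1}^\chi=\chi d_{1,1}$ contains no logarithm. So there is an asymptotic sum
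\[
d^\chi\sim\sum_{j,k}d_{j,k}^\chi,\qquad d^\chi\in C^\infty(\mr_s;S^{-2}),
\]
supported in $y\in\operatorname{supp}\chi$. For $\psi\in C_0^\infty(\mr)$, let $\Theta$ be defined by \eqref{Theta}, and let
\[
\Theta_D(\sigma,\eta)=e^{iy\cdot\eta}\int\psi(s)e^{-i\sigma s}d^\chi(s,y,\eta)\,ds
\]
be its analogue for $\Op(d^\chi)$.

The function $\tilde\psi(\nu)=\int\psi(s)e^{\nu s}ds$ is entire and rapidly decreasing in vertical strips. By \eqref{Sg},
\[
\Theta(\sigma,\eta)=\frac1{2\pi i}\int_{\re\nu=\gamma}\tilde\psi(\nu-i\sigma)\,S(\nu)(\chi e^{iy\cdot\eta})\,d\nu.
\]
We insert the expansion of Lemma \ref{expan}, whose remainder contributes $O(\langle\sigma\rangle^N|\eta|^{N_0-J})$. In the terms containing $a_j^\chi$, $j<J$, we move the contour to $\re\nu=-J-\frac14$, as Proposition \ref{poles} allows. By homogeneity the new integrals are $O(\langle\sigma\rangle^N|\eta|^{-2J})$. The residues add up to $\Theta_D+O(|\eta|^{-J})$. We obtain our second estimate: for every $J$ there is $N_J$ such that
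\begin{equation}\label{est2}
\sup_{\p X}|\Theta-\Theta_D|\leq C_J\langle\sigma\rangle^{N_J}|\eta|^{N_0-J},\qquad\sigma\in\mr,\ |\eta|\geq1.
\end{equation}

Since $d^\chi$ is smooth in $s$, the function $\Theta_D$ satisfies \eqref{est1}, and hence so does $\Theta-\Theta_D$. For $1\leq|\sigma|\leq c|\eta|$ we take the geometric mean of \eqref{est2} and of \eqref{est1} with $L=N_J$. For $|\sigma|\leq1$ we use \eqref{est2} alone. The result is that, for every $J$,
\[
\sup_{\p X}|\Theta-\Theta_D|\leq C_J|\eta|^{N_0-J/2},\qquad|\sigma|\leq c|\eta|,\ |\eta|\geq1.
\]
As $\psi$ is arbitrary, the kernel of $\mck(s)\chi-\Op(d^\chi)$ has no wave front set where $\sigma=0$ and $\eta'\neq0$.

Now let $\chi$ run through a partition of unity on $\p X$, and put $\mck_D=\sum\Op(d^\chi)\chi'$, where $\chi'\in C_0^\infty(O)$ equals one near $\operatorname{supp}\chi$. Then $\mck_D\in C^\infty(\mr;\Psi^{-2}(\p X))$. Its wave front set lies in $\{\sigma=0,\ y=y',\ \eta=-\eta'\}$, and $\mck_G=\mck-\mck_D$ is microlocally smooth where $\sigma=0$ and $\eta'\neq0$. In particular $\mck$ is microlocally smooth where $\sigma=0$, $\eta=0$, $\eta'\neq0$. By \eqref{symm}, it is also microlocally smooth where $\sigma=0$, $\eta'=0$, $\eta\neq0$. Hence $\WF(\mck_G)$ does not meet $\{\sigma=0\}$.

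In $\{\sigma\neq0\}$, $\mck_G$ agrees microlocally with $\mck$. So Proposition \ref{geom} and Lemma \ref{closed} show that $\mck_G\in I^{\frac14}(\mr\times\p X\times\p X,\La)$. Pulling back by $(s,s')\mapsto s-s'$ lowers the order by $\frac14$, and the claim about the principal symbol is part of Proposition \ref{geom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Taking $\chi=1$ near a given point in the preceding proof, we see that the full symbol of $\mck_D$ in local coordinates is $d\sim\sum d_{j,k}$. Under the hypothesis of the second part of the theorem, Proposition \ref{poles} shows that only terms with $j,k\geq m$ occur, so the leading one is $d_{m,m}$. If $V_m=0$ on $O$, only terms with $j\geq m$ and $k\geq m+2$ occur, and the leading one is $d_{m,m+2}$. So \eqref{dm} gives \eqref{sym1} and \eqref{sym2}.

The principal symbol of $\mck_G$ vanishes nowhere, so $\WF(\mck)=\La\cup\WF(\mck_D)$. Outside $\Sigma$ we can take $m$ arbitrarily large, and $\mck_D$ is smooth there.

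Conversely, suppose that $(s,0,y,\eta,y,-\eta)\notin\WF(\mck_D)$. Then $d$ is rapidly decreasing on an open conic set $I\times O'\times\Omega$ containing $(s,y,\eta)$. On this set, the sum of the $d_{j,k}$ with $j+k$ fixed must vanish. The functions $s^le^{-ks/2}$ are linearly independent on the interval $I$, so each $d_{j,k}$ vanishes there. Suppose that some $h_m$ with $m$ odd is not identically zero on $O'$, and take the least such $m$. By \eqref{dm}, $V_m=0$ and $h_m(\eta,\eta)=0$ on $O'\times\Omega$. Since $\Omega$ is open, $h_m=0$ on $O'$, a contradiction. So $y\notin\Sigma$, and \eqref{wf} is proved.

If $g$ is even, $\mck_D$ is smooth and $\mcs$ is an FIO by Theorem \ref{main}. If $g$ is not even, $\WF'(\mcs)$ contains points with $\sigma=0$, and these do not lie on the graph of $\kappa$.
\end{proof}

\section{Proof of Theorem \ref{front}}

We first show that $\mck^c$ is local. Let $\mcs^c$ be the operator with convolution kernel $\mck^c$. For $f\in C_0^\infty(\mr\times\p X)$, let $w=\chi_0(x)f(s_-,y)$, so that $w_-=f$ and $w_+=0$. Green's formula gives
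\[
\iint e^{-\mu_jt}\phi_j\,\square w=-2\mu_j\iint e^{-\mu_js}\phi_j^0f.
\]
Let $e_k=\chi_1(t/k)\square w$, where $\chi_1\in C_0^\infty(\mr)$ equals one near zero. Then $e_k\in C_0^\infty(\mr\times\intx)$, and $[e_k-\square w]_N\to0$ for every $N$. By Proposition \ref{duh}, for every admissible $\gamma$,
\begin{equation}\label{Sc}
-\lim_{k\to\infty}\lim_{x\to0}(E_+e_k)(s-\log x,x,y)=\mcs_\gamma f+\sum_{\mu_j>\gamma}e^{\mu_js}\phi_j^0(y)\iint e^{-\mu_js'}\phi_j^0f.
\end{equation}
The left side does not depend on $\gamma$. Taking $\gamma$ small, we see that it equals $\mcs^cf$.

Along a future directed causal curve in the collar, $s_+$ and $s_-$ are nondecreasing and
\[
|dy|^2_{h(x)}\leq x^2dt^2-dx^2=e^{s_+-s_-}ds_+ds_-.
\]
Suppose that such a curve starts in the collar with $s_-\geq s'$ and ends there with $s_+\leq s$. Suppose also that $r=e^{(s-s')/2}<x_0$. By \eqref{late} the curve cannot leave the collar, and so $x\leq r$ along it. By the Cauchy--Schwarz inequality, $\int|dy|_{h(x)}\leq r$. Now \eqref{Sc} and finite speed of propagation give the statement about the support of $\mck^c$. They also show that $\mck^c(s,\cdot,y')$, for $e^{s/2}$ small, depends only on the metric in $\{x\leq2e^{s/2},\ d_{h_0}(y,y')\leq3e^{s/2}\}$.

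Next we rescale. Use a local orthonormal frame to identify $T_{y_0}\p X$ with $\mr^n$. For $\omega=(r,y_0)$, set $\Phi_\omega(Z)=\exp_{y_0}(rZ)$ and $h_\omega(\tilde x)=r^{-2}\Phi_\omega^*h(r\tilde x)$. This family is smooth up to $r=0$, where it equals $|dZ|^2$. Let $\varphi(\tilde x,Z)$ be a compactly supported cutoff on the closed half-space, equal to one for $\tilde x,|Z|\leq10$. For small $r$, define
\[
g_\omega=\frac{d\tilde x^2+|dZ|^2+\varphi\,(h_\omega(\tilde x)-|dZ|^2)}{\tilde x^2}.
\]
This is a smooth family of AHM on the ball, and $g_\omega$ is the hyperbolic metric when $r=0$. Choose a metric on the sphere in the conformal class of $|dZ|^2$, equal to $|dZ|^2$ on a large ball. The associated collar for the hyperbolic metric puts every $g_\omega$ in the form \eqref{prod}, with coordinates $(\tilde x,Z)$ near the boundary points of $\operatorname{supp}\varphi$.

The causal estimate above holds for $g_\omega$ in the whole half-space. By locality and \eqref{scale},
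\begin{equation}\label{resc}
r^n\mck^c(s+2\log r,\Phi_\omega(Z),\Phi_\omega(Z'))=\mck_\omega^c(s,Z,Z'),\qquad s<1,\ |Z'|<1,\ |Z|<5.
\end{equation}
The metric $g_\omega$ lies between $1-Cr$ and $1+Cr$ times the hyperbolic metric, so $H_\omega\geq-C'r$. Take $\gamma=\frac14$ and $r$ small. Then all $\mu_j$ are less than $\frac18$, and by \eqref{Sc} the kernel $\mck^c_\omega$ is that of the operator \eqref{Sg} for $g_\omega$.

The decomposition \eqref{decomp} of this kernel can be chosen to depend smoothly on $\omega$ up to $r=0$. Indeed, its proof has three ingredients.
\begin{enumerate}
\item In Lemma \ref{reg}, we have $\delta\geq\frac18$ on $\re\nu=\gamma$. The operator $\p_\omega H_\omega$ is of the same type as $[H,Z]$. So $\p_\omega$ can be treated as one more tangent vector field, and \eqref{Bnu} and \eqref{Best} hold with $\omega$ derivatives included.
\item The operators $W$ in Propositions \ref{geom} and \ref{first} are obtained by solving transport equations along smooth families of bicharacteristics, none of which is trapped when $r=0$. So they and their error terms are smooth in $\omega$.
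\item In Section \ref{symb}, derivatives in $\omega$ are estimated exactly as derivatives in $y$.
\end{enumerate}
Thus \eqref{est1} and \eqref{est2} hold uniformly for each $\omega$ derivative, with $N_0$ depending only on its order. The microlocal remainders in Proposition \ref{geom} and in Section \ref{proofs} are therefore smooth jointly in $\omega$ and the other variables.

It remains to identify the Lagrangian $\La_\omega$ over $\{|s|<1,\ |Z'|<1\}$. By \eqref{short} and the causal estimate, the relevant values of $\eta'/\sigma$ lie in a fixed compact subset of $\mr^n\setminus0$. When $r=0$, the map $\eta'/\sigma\mapsto Z-Z'$ is a diffeomorphism of $\mr^n\setminus0$, and the sojourn time is $2\log|Z-Z'|$. So for small $r$, $\La_\omega$ is the conormal bundle of a hypersurface $\{s=\tau_\omega(Z,Z')\}$, where $\tau_\omega$ is smooth in $\omega$ and equals $2\log|Z-Z'|$ at $r=0$. In dimension $2n+1$, a distribution of order $\frac14$ conormal to a hypersurface has an amplitude of order $\frac n2$.

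We now restrict \eqref{resc} to $s=0$, $Z'=0$, which is transversal to this hypersurface and to the diagonal. The smooth remainder can be absorbed in $b_D$. Since $\p X$ is compact, a partition of unity in $y_0$ completes the proof. \qed

\end{document}
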